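\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\OT}{T}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\newcommand{\hOT}{\widehat{\OT}_n}
\newcommand{\nF}[1]{\lVert #1\rVert_{\sF}}
\newcommand{\ninf}[1]{\lVert #1\rVert_{\infty}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
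\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionC}{Assumption (C)}

\begin{document}

\title{A Coupling Proof of Lower Complexity Adaptation\\ for Empirical Entropic Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The entropic optimal transport (EOT) cost between two probability measures can be estimated at a rate set by the simpler of the two. This \emph{lower complexity adaptation} theorem is due to Groppe and Hundrieser, who control one empirical process on each ground space and transfer covering numbers from one space to the other. We give a short proof of the full theorem that uses no function class on the more complex space. The sample from that space is sent through the optimal population plan. One application of Jensen's inequality bounds the estimation error in terms of the resulting measure, and a second shows that this measure is, on average, at least as accurate as a sample from the simpler marginal. The error is therefore at most $n^{-1/2}$ plus three times the expected supremum of a single empirical process on the simpler space. This holds for every regularization parameter and under any dependence between the two samples. The known rates then follow from the classical chaining bound.
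\end{abstract}

\noindent\textit{Keywords}: optimal transport, convergence rate, coupling, Jensen's inequality

\noindent\textit{MSC 2020 subject classification}: primary 49Q22, 62G20

\section{Introduction}\label{sec:intro}

Transport costs are usually computed from samples, and their accuracy degrades as the dimension grows. It is enough, however, that \emph{one} of the two measures be simple. This note gives a short explanation of that fact for entropic optimal transport.

\subsection{Optimal Transport}

Let $\XX$ and $\YY$ be Polish spaces, let $\mu\in\sP(\XX)$ and $\nu\in\sP(\YY)$ be probability measures, and let $\Pi(\mu,\nu)$ be the set of their couplings. The optimal transport (OT) cost for $c\colon\XX\times\YY\to\R$ is the infimum of $\int c\de\pi$ over $\pi\in\Pi(\mu,\nu)$. To estimate it, one replaces $\mu$, $\nu$ or both by the empirical measures $\hmu_n$ and $\hnu_n$ of i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. The study of the resulting error goes back to \citet{Dudley1969}. For the squared Euclidean cost on $[0,1]^d$ with $d>4$, its worst-case order is $n^{-2/d}$ \citep{Chizat2020,Manole2024}. \citet{HSM2024} discovered that the rate is governed by the smaller of the dimensions of $\mu$ and $\nu$, and called this \emph{lower complexity adaptation} (LCA).

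\subsection{Entropic Optimal Transport}

For $\eps>0$, the entropic optimal transport (EOT) cost, popularized by \citet{Cuturi2013}, is
\begin{equation}\label{eq:eot}
\OT(\mu,\nu)=\OT_{c,\eps}(\mu,\nu)\coloneqq\inf_{\pi\in\Pi(\mu,\nu)}\int c\de\pi+\eps\KL(\pi\mid\mu\otimes\nu),
\end{equation}
where $\KL$ is the Kullback--Leibler divergence. Its plug-in estimators are
\begin{equation}\label{eq:est}
\hOT\in\{\OT(\hmu_n,\nu),\ \OT(\mu,\hnu_n),\ \OT(\hmu_n,\hnu_n)\}.
\end{equation}
For fixed $\eps$ they converge at rate $n^{-1/2}$, with constants that blow up as $\eps\searrow0$ \citep{Genevay2019,Mena2019,Rigollet2022}.

\citet[Theorem~2.6]{GH2024} established the LCA principle for EOT.\footnote{Statement numbers refer to the arXiv version of their paper.} Their theorem concerns bounded costs and a class $\sF$ of dual potentials on $\XX$, recalled in \eqref{eq:class}. If the uniform metric entropy of $\sF$ at small scales $\delta$ is at most $K_\eps\delta^{-k}$, then
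\begin{equation}\label{eq:rate}
\E\bigl|\hOT-\OT(\mu,\nu)\bigr|\lesssim\sqrt{1+K_\eps}\;r_k(n),\qquad
r_k(n)\coloneqq\begin{cases}n^{-1/2}&k<2,\\ n^{-1/2}\log(n+1)&k=2,\\ n^{-1/k}&k>2,\end{cases}
\end{equation}
whatever the space $\YY$. Their proof, like that of \citet{HSM2024}, bounds the error by two suprema of empirical processes. The first is indexed by $\sF$. The second lives on $\YY$ and is indexed by the entropic transforms of the members of $\sF$ with respect to $\hmu_n$. They bound the covering numbers of this random class by those of $\sF$, and then symmetrize and chain both processes, the second conditionally on $X_1,\dots,X_n$.

\subsection{Contributions}

We prove \eqref{eq:rate} at full strength (Theorem~\ref{thm:lca}) without the second supremum. Rather than moving functions from $\XX$ to $\YY$, we move the sample from $\YY$ to $\XX$. Let $\pi$ be the optimal plan for $(\mu,\nu)$, and let $P\hnu_n\in\sP(\XX)$ be the average of the conditional laws $\pi(\,\cdot\mid Y_i)$. The proof has two steps.
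\begin{enumerate}
\item By Jensen's inequality, the estimation error is a centered sample mean, up to the errors of $\hmu_n$ and $P\hnu_n$ as approximations of $\mu$, tested against $\sF$ (Lemma~\ref{lem:stab}).
\item The measure $P\hnu_n$ is a conditional expectation of an empirical measure of $\mu$. By Jensen's inequality again, its expected error is at most that of $\hmu_n$.
\end{enumerate}
Together they give (Proposition~\ref{prop:one})
\begin{equation}\label{eq:main}
\E\bigl|\hOT-\OT(\mu,\nu)\bigr|\le 3\,\E\sup_{f\in\sF}\Bigl|\int f\de[\hmu_n-\mu]\Bigr|+n^{-1/2}.
\end{equation}
The right-hand side does not involve $\nu$, so adaptation is established before any covering number appears. The entropy hypothesis serves only to evaluate this one classical supremum.

Two standard facts are shared with the earlier proof: the existence of bounded potentials and Dudley's chaining bound. Both are cited there. We prove them in Appendix~\ref{app:proofs}, so that the argument is self-contained.

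\subsection{Related Work}

The one-marginal estimate \eqref{eq:onemarg} below is the argument of \citet[Proposition~2]{Mena2019}, which \citet{GH2024} also use. The measure $P\hnu_n$ is the marginal produced by one Sinkhorn half-step from the population potentials. Such marginals appear in \citet{Pooladian2021} and in the computational part of \citet{GH2024}. Adapting a plan to new marginals by means of kernels is also the idea behind the shadows of \citet{Eckstein2022}.

Closest to our first step is the approach of \citet{Rigollet2022}, refined by \citet{Stromme2023} and \citet{GNS2026}. It controls the error by the gradient of the empirical dual objective at the population potentials. One component of this gradient is $1-\de(P\hnu_n)/\de\mu$. These authors measure it in $L^2$, which avoids chaining and, in the last two works, yields adaptation to the smaller dimension for Lipschitz costs. Their bounds involve the size of the density of $\pi$ and in general diverge as $\eps\searrow0$, even when $K_\eps$ stays bounded, so they do not give \eqref{eq:rate}. We instead test the same marginal error against $\sF$ and recognize it as a conditional expectation. To our knowledge, this step and inequality \eqref{eq:main} are new.

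\subsection{Notation}

All functions are Borel measurable. We write $\exp_\eps(t)\coloneqq e^{t/\eps}$ and $(f\oplus g)(x,y)\coloneqq f(x)+g(y)$. The uniform norm is $\ninf{\cdot}$, and $N(\delta,\sF,\ninf{\cdot})$ is the least number of closed balls of radius $\delta$ that cover $\sF$. For a finite signed measure $\sigma$ on $\XX$ we set $\nF{\sigma}\coloneqq\sup_{f\in\sF}|\int f\de\sigma|$.

\section{Entropic Optimal Transport}\label{sec:eot}

Section~\ref{sec:duality} states the two standard facts, and Section~\ref{sec:lca} contains the proof. From now on, $\eps>0$ is arbitrary and the cost satisfies the following condition.

\begin{assumptionC}
The function $c\colon\XX\times\YY\to\R$ is measurable and $\ninf{c}\le1$.
\end{assumptionC}

\subsection{Duality and Complexity}\label{sec:duality}

The entropic transforms of bounded functions $\phi$ on $\XX$ and $\psi$ on $\YY$ are
\[
S_\mu\phi(y)\coloneqq-\eps\log\int\exp_\eps\bigl(\phi-c(\cdot,y)\bigr)\de\mu,\qquad
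S_\nu\psi(x)\coloneqq-\eps\log\int\exp_\eps\bigl(\psi-c(x,\cdot)\bigr)\de\nu.
\]
Since $|c|\le1$, each transform lies within uniform distance $1$ of a constant. The function class of \citet{GH2024} is
\begin{equation}\label{eq:class}
\sF=\sF_{c,\eps}\coloneqq\bigl\{S_\xi\psi \;:\; \xi\in\sP(\YY),\ \ninf{\psi}\le\tfrac32,\ \ninf{S_\xi\psi}\le\tfrac32\bigr\}.
\end{equation}

\begin{theorem}[Potentials, see \citealp{Marino2020}]\label{thm:pot}
Let Assumption~\textup{(C)} hold. For all $\mu\in\sP(\XX)$ and $\nu\in\sP(\YY)$ there are $\phi\in\sF$ and a bounded $\psi\colon\YY\to\R$ such that $p\coloneqq\exp_\eps(\phi\oplus\psi-c)$ satisfies
\begin{equation}\label{eq:schr}
\int p(x,y)\,\mu(\mathrm{d}x)=1\ \text{ for every }y\in\YY,\qquad
\int p(x,y)\,\nu(\mathrm{d}y)=1\ \text{ for every }x\in\XX.
\end{equation}
For any bounded pair satisfying \eqref{eq:schr}, the plan $\de\pi\coloneqq p\de[\mu\otimes\nu]$ is optimal in \eqref{eq:eot} and
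\begin{equation}\label{eq:value}
\OT(\mu,\nu)=\int\phi\de\mu+\int\psi\de\nu.
\end{equation}
\end{theorem}

We call such a pair $(\phi,\psi)$ \emph{potentials} for $(\mu,\nu)$, and always choose $\phi\in\sF$. The second fact has nothing to do with transport.

\begin{lemma}[Chaining, see \citealp{Dudley1967,Luxburg2004}]\label{lem:chain}
Let $\sF$ be any class of functions on $\XX$ bounded in absolute value by $3/2$. Suppose that, for some $k,K_\eps>0$ and $\delta_0\in(0,1]$,
\begin{equation}\label{eq:entropy}
\log N(\delta,\sF,\ninf{\cdot})\le K_\eps\delta^{-k}\qquad\text{for }0<\delta\le\delta_0.
\end{equation}
Then $\E\nF{\hmu_n-\mu}\lesssim\sqrt{1+K_\eps}\,r_k(n)$ for all $\mu\in\sP(\XX)$ and $n\ge1$, with a constant depending only on $k$ and $\delta_0$.
\end{lemma}

\subsection{Lower Complexity Adaptation: Coupling Perspective}\label{sec:lca}

Fix $\mu$ and $\nu$, and let $\phi,\psi,p,\pi$ be as in Theorem~\ref{thm:pot}. Under $\pi$, the conditional law of $x$ given $y$ is $p(x,y)\,\mu(\mathrm{d}x)$. This kernel sends each $\tnu\in\sP(\YY)$ to the probability measure
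\[
(P\tnu)(\mathrm{d}x)\coloneqq\Bigl(\int p(x,y)\,\tnu(\mathrm{d}y)\Bigr)\mu(\mathrm{d}x)
\]
on $\XX$. By \eqref{eq:schr}, $P\nu=\mu$.

\begin{lemma}[Stability bound]\label{lem:stab}
Let Assumption~\textup{(C)} hold. For all $\tmu\in\sP(\XX)$ and $\tnu\in\sP(\YY)$,
\[
-\nF{\tmu-\mu}\;\le\;\OT(\tmu,\tnu)-\OT(\mu,\nu)-\int\psi\de[\tnu-\nu]\;\le\;\nF{\tmu-\mu}+2\nF{P\tnu-\mu}.
\]
\end{lemma}

\begin{proof}
Let $(f,g)$ be potentials for $(\tmu,\tnu)$ and put $q\coloneqq\exp_\eps(f\oplus g-c)$. By \eqref{eq:schr}, the measure $\de\gamma\coloneqq p\de[\mu\otimes\tnu]$ is a coupling of $P\tnu$ and $\tnu$, and $\int q(x,y)\,\tnu(\mathrm{d}y)=1$ for every $x$. Jensen's inequality gives
\[
\int(f-\phi)\de P\tnu+\int(g-\psi)\de\tnu=\eps\int\log\frac qp\de\gamma\le\eps\log\int q\de[\mu\otimes\tnu]=0.
\]
By \eqref{eq:value}, this says
\begin{equation}\label{eq:key}
\OT(\tmu,\tnu)-\OT(\mu,\nu)-\int\psi\de[\tnu-\nu]\le\int f\de[\tmu-\mu]+\int(\phi-f)\de[P\tnu-\mu].
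\end{equation}
As $f,\phi\in\sF$, the upper bound follows.

For $\tnu=\nu$, inequality \eqref{eq:key} becomes
\begin{equation}\label{eq:onemarg}
\OT(\tmu,\nu)-\OT(\mu,\nu)\le\int f\de[\tmu-\mu],\qquad f\text{ the first potential for }(\tmu,\nu).
\end{equation}
This holds for any three measures and, by symmetry, with the roles of $\XX$ and $\YY$ exchanged. Hence
\[
\OT(\mu,\tnu)-\OT(\tmu,\tnu)\le\nF{\tmu-\mu}\qquad\text{and}\qquad
\OT(\mu,\nu)-\OT(\mu,\tnu)\le\int\psi\de[\nu-\tnu].
\]
The sum of these two inequalities is the lower bound.
\end{proof}

In what follows, $X_1,\dots,X_n\sim\mu$ are i.i.d.\ and $Y_1,\dots,Y_n\sim\nu$ are i.i.d., but the two samples may depend on each other in any way. We take $\sF$ to be separable in the uniform norm, only so that suprema over $\sF$ reduce to countable ones and are measurable.

\begin{proposition}[Reduction to one marginal]\label{prop:one}
Let Assumption~\textup{(C)} hold and let $\sF$ be separable. For all $\mu\in\sP(\XX)$ and $\nu\in\sP(\YY)$, each estimator in \eqref{eq:est} satisfies
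\[
\E\bigl|\hOT-\OT(\mu,\nu)\bigr|\le3\,\E\nF{\hmu_n-\mu}+n^{-1/2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:stab} with $\tmu\in\{\mu,\hmu_n\}$ and $\tnu\in\{\nu,\hnu_n\}$. For each of the three estimators,
\[
\bigl|\hOT-\OT(\mu,\nu)\bigr|\le\nF{\hmu_n-\mu}+2\nF{P\hnu_n-\mu}+\Bigl|\int\psi\de[\hnu_n-\nu]\Bigr|.
\]
The function $\psi=S_\mu\phi$ is within $1$ of a constant, so its variance is at most $1$ and the last term has expectation at most $n^{-1/2}$.

The middle term depends only on $Y_1,\dots,Y_n$. To bound its expectation, we may take these to be the second coordinates of i.i.d.\ pairs $(X_i',Y_i)\sim\pi$. The empirical measure $\hmu_n'$ of the $X_i'$ has the same law as $\hmu_n$, and for every $f\in\sF$,
\[
\int f\de P\hnu_n=\frac1n\sum_{i=1}^n\int f(x)\,p(x,Y_i)\,\mu(\mathrm{d}x)=\E\Bigl[\int f\de\hmu_n'\Bigm|Y_1,\dots,Y_n\Bigr].
\]
Therefore $\nF{P\hnu_n-\mu}\le\E\bigl[\nF{\hmu_n'-\mu}\bigm|Y_1,\dots,Y_n\bigr]$, and $\E\nF{P\hnu_n-\mu}\le\E\nF{\hmu_n-\mu}$.
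\end{proof}

\begin{theorem}[General LCA, {\citealp[Theorem~2.6]{GH2024}}]\label{thm:lca}
Let Assumption~\textup{(C)} hold, and let the class $\sF$ in \eqref{eq:class} satisfy \eqref{eq:entropy}. For all $\mu\in\sP(\XX)$, $\nu\in\sP(\YY)$ and $n\ge1$, each estimator in \eqref{eq:est} satisfies
\[
\E\bigl|\hOT-\OT(\mu,\nu)\bigr|\lesssim\sqrt{1+K_\eps}\begin{cases}n^{-1/2}&k<2,\\ n^{-1/2}\log(n+1)&k=2,\\ n^{-1/k}&k>2,\end{cases}
\]
with a constant depending only on $k$ and $\delta_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:entropy}, $\sF$ is totally bounded and hence separable. Insert Lemma~\ref{lem:chain} into Proposition~\ref{prop:one} and use $n^{-1/2}\le2r_k(n)$.
\end{proof}

\begin{remark}[Comparison with the original proof]
The argument needs neither the dual formula over a single class nor the covering lemma for transformed classes \citep[Proposition~2.3 and Lemma~2.5]{GH2024}. It has no supremum over functions on $\YY$, no random function class and no conditional chaining, and it drops the assumption that the samples are independent. That assumption could also be removed from the original proof, by replacing $\nu$ before $\mu$. A transformed class on $\YY$ would then still have to be covered and chained, and one would not obtain Proposition~\ref{prop:one}.
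\end{remark}

\begin{remark}[Primal perspective]
For $\tnu=\hnu_n$, the plan $\gamma$ in Lemma~\ref{lem:stab} treats each $Y_i$ exactly as the population plan would. Its marginal on $\YY$ is exactly $\hnu_n$, and its only defect is that its marginal on $\XX$ is $P\hnu_n$ rather than $\mu$. The repair thus takes place on the simpler space. For additive costs, \citet[Section~2.3]{HSM2024} and \citet[Section~2.3]{GH2024} explain adaptation by a projection. The kernel $P$ plays that role for an arbitrary cost.
\end{remark}

\section{Sample Complexity}\label{sec:sample}

Proposition~\ref{prop:one} accepts any bound on $\E\nF{\hmu_n-\mu}$, whether or not it comes from covering numbers. We give two examples. They are not needed for Theorem~\ref{thm:lca}.

\subsection{Semi-Discrete}

For finite $\XX$, a variance computation recovers Theorem~3.1 of \citet{GH2024} with an explicit constant.

\begin{corollary}[Semi-discrete LCA]
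Let Assumption~\textup{(C)} hold and let $\XX$ have $I$ points. Then $\E|\hOT-\OT(\mu,\nu)|\le(3\sqrt I+1)\,n^{-1/2}$.
\end{corollary}

\begin{proof}
Each $f\in\sF$ is within $1$ of a constant, so
\[
\E\nF{\hmu_n-\mu}\le\sum_{x\in\XX}\E\bigl|\hmu_n(\{x\})-\mu(\{x\})\bigr|\le\sum_{x\in\XX}\sqrt{\mu(\{x\})/n}\le\sqrt{I/n}.\qedhere
\]
\end{proof}

\subsection{Lipschitz Cost}

Let $W_1$ denote the OT cost on $\XX\times\XX$ whose cost function is the metric of $\XX$.

\begin{corollary}[Lipschitz LCA]\label{cor:lip}
Let Assumption~\textup{(C)} hold, let $(\XX,d)$ be a compact metric space, and let $c(\cdot,y)$ be $1$-Lipschitz for every $y\in\YY$. Then
\[
\E\bigl|\hOT-\OT(\mu,\nu)\bigr|\le3\,\E W_1(\hmu_n,\mu)+n^{-1/2}.
\]
\end{corollary}

\begin{proof}
From $c(x,\cdot)\le c(x',\cdot)+d(x,x')$ we get $S_\xi\psi(x)\le S_\xi\psi(x')+d(x,x')$. Thus $\sF$ consists of $1$-Lipschitz functions on a compact space. It is therefore separable, and $\nF{\hmu_n-\mu}\le W_1(\hmu_n,\mu)$.
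\end{proof}

For every $\mu$ on $\XX=[0,1]^2$ one has $\E W_1(\hmu_n,\mu)\lesssim\sqrt{\log(n+1)/n}$ with a universal constant \citep{AKT1984,Bobkov2021}. By Corollary~\ref{cor:lip}, the EOT cost is estimated at the same rate, uniformly in $\nu$ and $\eps$. Theorem~3.2 of \citet{GH2024} gives $\log(n+1)/\sqrt n$ in this case.

\section{Discussion}\label{sec:discussion}

The LCA theorem splits into two independent statements. The first is adaptation itself: through the optimal plan, a sample from $\nu$ yields an approximation of $\mu$ that is as good as a sample from $\mu$. This takes two applications of Jensen's inequality. The second is the rate at which $\hmu_n$ approaches $\mu$, a classical question about a single measure.

The first statement does not use uniform covering numbers, which are the stated reason why \citet{GH2024} require one bounded support in their sub-Gaussian result. The argument may therefore help in the fully unbounded setting that they leave open. This would require growth estimates for the potentials, and we do not pursue it here.

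\appendix

\section{Omitted Proofs}\label{app:proofs}

The two arguments below are classical and are included only for completeness.

\subsection{Duality}

We use the contraction argument of \citet{Franklin1989} and \citet{Chen2016}, written for the oscillation $\osc u\coloneqq\sup u-\inf u$ as in \citet{Vialard2019}.

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Let $u,w$ be bounded functions on $\XX$. Let $\rho_{t,y}$ and $\rho_t$ be the probability measures with $\mu$-densities proportional to $\exp_\eps(u+tw-c(\cdot,y))$ and $\exp_\eps(u+tw)$. Differentiating in $t$ gives
\[
S_\mu(u+w)(y)-S_\mu u(y)=-\int_0^1\!\!\int w\de\rho_{t,y}\de t.
\]
Since $\rho_{t,y}\ge e^{-2/\eps}\rho_t$ for every $y$, the oscillation of this function of $y$ is at most $(1-e^{-2/\eps})\osc w$. The same holds for $S_\nu$. Thus $S_\nu S_\mu$ is a strict contraction on the Banach space of bounded measurable functions modulo constants, normed by $\osc$. Its fixed point gives a bounded $\phi$ and $a\in\R$ with $S_\nu S_\mu\phi=\phi+a$. With $\psi\coloneqq S_\mu\phi$, the two integrals in \eqref{eq:schr} are identically $1$ and $e^{-a/\eps}$. Fubini's theorem forces $a=0$. So \eqref{eq:schr} holds and $\phi=S_\nu\psi$.

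We may add a constant to $\psi$ and subtract it from $\phi$. First arrange that $\int\exp_\eps(\psi)\de\nu=1$. Then $|\phi|\le1$, so $\lambda\coloneqq\eps\log\int\exp_\eps(\phi)\de\mu$ lies in $[-1,1]$, and $|\psi+\lambda|\le1$. Both members of the pair $(\phi-\lambda/2,\psi+\lambda/2)$ are therefore bounded by $3/2$, and the first belongs to $\sF$.

Finally, \eqref{eq:schr} gives $\pi\in\Pi(\mu,\nu)$. As $\eps\log p=\phi\oplus\psi-c$ is bounded, every $\pi'\in\Pi(\mu,\nu)$ satisfies
\[
\int c\de\pi'+\eps\KL(\pi'\mid\mu\otimes\nu)=\int\phi\de\mu+\int\psi\de\nu+\eps\KL(\pi'\mid\pi).
\]
The last term is nonnegative and vanishes at $\pi'=\pi$. This proves optimality and \eqref{eq:value}.
\end{proof}

The proof also shows that $\OT(\mu,\nu)=\lim_m\bigl(\int u_m\de\mu+\int S_\mu u_m\de\nu\bigr)$ for $u_m\coloneqq(S_\nu S_\mu)^m0$. In particular, the estimators in \eqref{eq:est} are measurable functions of the samples.

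\subsection{Complexity}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $h_1,\dots,h_M$ be bounded in absolute value by $b$, and put $Z_i\coloneqq\int h_i\de[\hmu_n-\mu]$. Jensen's inequality and Hoeffding's lemma give $\exp(t\,\E\max_i|Z_i|)\le2M\exp(t^2b^2/(2n))$ for $t>0$. Optimizing over $t$ yields
\begin{equation}\label{eq:max}
\E\max_{i\le M}|Z_i|\le b\sqrt{2\log(2M)/n}.
\end{equation}

Put $L\coloneqq K_\eps\delta_0^{-k}$. For $j\ge0$, condition \eqref{eq:entropy} at scale $\delta_02^{-j}$ partitions $\sF$ into at most $\exp(L2^{jk})$ sets of diameter at most $2^{1-j}$. Choose one element in each set. For $f\in\sF$, let $f_j$ be the element chosen in the set containing $f$, and let $f_{-1}\coloneqq0$. Then $\ninf{f-f_j}\le2^{1-j}$ for all $j\ge-1$. Hence the increments $f_j-f_{j-1}$ are bounded by $6\cdot2^{-j}$, and there are at most $\exp(2L2^{jk})$ of them as $f$ ranges over $\sF$. Write $f=(f-f_J)+\sum_{j=0}^J(f_j-f_{j-1})$ and apply \eqref{eq:max} at each level to get
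\[
\E\nF{\hmu_n-\mu}\le4\cdot2^{-J}+12\sqrt{\frac{1+L}{n}}\;\sum_{j=0}^J2^{j(k/2-1)}.
\]
Take $J\coloneqq\lceil(\log_2n)/\max(k,2)\rceil$, so that $2^{-J}\le n^{-1/\max(k,2)}\lesssim r_k(n)$. Up to a constant depending on $k$, the sum is at most $1$ if $k<2$, at most $\log(n+1)$ if $k=2$, and at most $n^{1/2-1/k}$ if $k>2$. Since $1+L\le\delta_0^{-k}(1+K_\eps)$, the claim follows.
\end{proof}

\end{document}
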